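# A Short Proof of the Oracle Inequalities for Penalized Additive Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhang proved oracle inequalities for high-dimensional additive regression with a smoothness penalty and an empirical $L_2$ penalty, first for fixed designs and then for random designs. We obtain both from one short argument that quotes no result from empirical process theory. The noise is bounded on a population ball, the compatibility condition is used once, and a fixed design is treated as a degenerate random design. The assumptions are no stronger and the constants no larger than in the original theorems, after a necessary correction of one misprint. We also give a short derivation of the convergence rates for Sobolev and bounded variation spaces. It avoids Talagrand's inequality, wavelets and the supremum-norm entropy condition, and it needs no upper bound on the design densities.

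## 1 Introduction

Let $(Y_i,X_i)$, $i=1,\ldots,n$, be independent observations, with $Y_i=g^*(X_i)+\varepsilon_i$ and $E(\varepsilon_i\mid X_i)=0$. Additive regression (Stone 1985) approximates $g^*$ by a member of
$$\mathcal G=\Big\{g(x)=\sum_{j=1}^p g_j(x^{(j)}):\ g_j\in\mathcal G_j\Big\}.$$
Here the $x^{(j)}$ are possibly overlapping blocks of covariates, and $\mathcal G_j$ is a linear space with a semi-norm $\|\cdot\|_{F,j}$. Every $g\in\mathcal G$ is understood to come with a decomposition, and differences are taken componentwise. Write $\|f\|_n^2=n^{-1}\sum_i f^2(X_i)$ and $\|f\|_Q^2=E\|f\|_n^2$, with inner products $\langle\cdot,\cdot\rangle_n$ and $\langle\cdot,\cdot\rangle_Q$.

For large $p$, estimators that penalize both roughness and the size of each component were studied for Hilbert spaces by Meier et al. (2009), Koltchinskii & Yuan (2010), Raskutti et al. (2012) and Suzuki & Sugiyama (2013). Tan & Zhang (2017), hereafter TZ, allowed general semi-norms and removed the boundedness restrictions of earlier work. Haris et al. (2022) obtained related bounds for other loss functions. We use the numbering of the arXiv version of TZ.

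The main results of TZ are two oracle inequalities, their Theorems 1 and 2. The purpose of this article is to prove them more simply. They appear below as Theorems 1 and 2, and their complete proof is in Sections S1.1–S1.2.

We also reprove the rates with which TZ summarize their work. For these, let $X_i\in[0,1]^p$ and let $x^{(j)}$ be the $j$th coordinate. Let every $\mathcal G_j$ be the Sobolev space $\mathcal W_r^m$ with $1\le r\le2$, or the bounded variation space $\mathcal V^m$ with $r=1$. Suppose that $g^*=\sum_j g_j^*$, where
$$\sum_j\|g_j^*\|_F\le M_F,\qquad \sum_j\|g_j^*\|_Q^q\le M_q$$
for some $0\le q\le1$, with $0^0=0$. The quantity $M=M_F+M_q$ may depend on $(n,p)$. Put $\beta=1/m$, $\tau=1/(2m+1-2/r)$, and
$$a_n=\max\Big\{n^{-1/\{2+\beta(1-q)\}},\ \sqrt{\log(p)/n}\Big\},\qquad w_n=a_n^{1-q}.$$
Let $t_n=\log p$ if $q=1$ and $rm>1$, and let $t_n=\log(np)$ otherwise.

**Proposition 1.** *Suppose that the noises are sub-gaussian (Assumption 1), that $\log p=o(n)$, and, if $rm>1$, that the marginal densities are bounded below (Assumption 5). Let $\hat g$ minimize*
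$$\tfrac12\|Y-g\|_n^2+\lambda_n\sum_j\big(w_n\|g_j\|_F+\|g_j\|_n\big),$$
*where $Aa_n\le\lambda_n=O(a_n)$ for a sufficiently large constant $A$. Let $S=\{j:\|g_j^*\|_Q>C_0\lambda_n\}$ for a constant $C_0>0$.*

*(i) If $q=1$ and $p\to\infty$, then $\|\hat g-g^*\|_Q^2=O_p\big(Ma_n+M^2\sqrt{t_n/n}\big)$.*

*(ii) If $q=0$, $w_n^{-\tau}(t_n/n)^{1/2}(1+M)=o(1)$, and Assumption 3 holds for $S$ with fixed constants, then $\|\hat g-g^*\|_Q^2=O_p(Ma_n^2)$.*

*(iii) If $0<q<1$, $w_n^{-\tau}(t_n/n)^{(1-q)/2}(1+M)=O(1)$, and Assumption 6 holds for $S$ with fixed constants, then $\|\hat g-g^*\|_Q^2=O_p(Ma_n^{2-q})$.*

Our proofs are simpler than those of TZ in three respects.

First, one argument covers both designs. TZ prove the fixed-design theorem through five lemmas. For random designs they then compare the entropies of empirical and population balls, convert their inequality from one norm to the other, and repeat the compatibility analysis. We work with the population ball from the start, so no entropies are compared. All the conclusions are read off from the single inequality (S6).

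Second, the maximal inequality is proved here, whereas TZ quote it from van de Geer (2000). We condition on the event that the inequality fails and bound an expectation. This needs neither a concentration theorem nor a union bound over scales.

Third, the comparison of empirical and population norms, which is the longest part of TZ, becomes short. TZ use an entropy bound of Guédon et al. (2007) with Talagrand's inequality, and separately a wavelet expansion with a matrix inequality for every pair of resolution levels. For $r=m=1$, we use a decomposition into rectangles and the Cauchy–Schwarz inequality. For $rm>1$, we use one auxiliary inner product and one matrix inequality for each pair of components.

Several ingredients are borrowed. Chaining is due to Dudley (1967), and obtaining tails from conditional expectations is a method of Massart (2007). The cone argument is the usual one for the Lasso (Bickel et al. 2009). The strengthened basic inequality, the choice of a ball that matches the penalty, and the reduction to pairs of components are all in TZ. Bounds for sums of rank-one matrices go back to Rudelson (1999), and adding a small smoothness term to $\|\cdot\|_Q^2$ is familiar from kernel ridge regression (Caponnetto & De Vito 2007). Writing functions of bounded variation as mixtures of indicators is classical; see van de Geer (2014) for its use with empirical norms.

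Section 2 recalls the function spaces. Section 3 states the results, and Section 4 discusses their scope. The proofs are in Section S1 of the Supplementary Material, and two Bernstein inequalities are stated in Section S2.

## 2 Functional classes and entropies

Let $m\ge1$ be an integer.

**Example 1** (Sobolev spaces). The space $\mathcal W_r^m$ consists of the functions on $[0,1]$ for which $f^{(m-1)}$ is absolutely continuous and $\|f\|_F=\|f^{(m)}\|_{L_r}$ is finite.

**Example 2** (Bounded variation spaces). The space $\mathcal V^m$ consists of the functions on $[0,1]$ for which the total variation $\|f\|_F=\mathrm{TV}(f^{(m-1)})$ is finite and, if $m\ge2$, $f^{(m-2)}$ is absolutely continuous.

In both examples, $\mathrm{TV}(f^{(m-1)})\le\|f\|_F$. Let $H(u,\mathcal F)$ be the logarithm of the least number of $\|\cdot\|_n$-balls of radius $u$ that cover $\mathcal F$. The following classical bound holds for all designs and all $u>0$ (Birman & Solomjak 1967; Mammen 1991):
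$$H\big(u,\{f\in\mathcal V^m:\|f\|_\infty\le1,\ \mathrm{TV}(f^{(m-1)})\le1\}\big)\le C_m u^{-1/m}.\tag{1}$$
We use it only for Proposition 1.

## 3 Main results

Given $A_0>1$, $\lambda_j>0$ and $0<w_j\le1$, let $\hat g$ be any minimizer over $\mathcal G$ of
$$K_n(g)=\tfrac12\|Y-g\|_n^2+A_0R_n(g),\qquad R_n(g)=\sum_j\lambda_j\big(w_j\|g_j\|_{F,j}+\|g_j\|_n\big).$$
The population version of the penalty is
$$R^*(g)=\sum_j\lambda_jN_j(g_j),\qquad N_j(f)=w_j\|f\|_{F,j}+\|f\|_Q.$$
The target $\bar g\in\mathcal G$ is arbitrary, and $g^*$ need not be additive.

### 3.1 Fixed designs

For a fixed design, $\|\cdot\|_Q=\|\cdot\|_n$ and $R^*=R_n$. We state the assumptions with $\|\cdot\|_Q$, so that they serve for both designs.

**Assumption 1** (Sub-gaussian noises). Given the design, the $\varepsilon_i$ are independent, have mean zero, and satisfy $D_0E\exp(\varepsilon_i^2/D_0)\le D_1$ for constants $D_0,D_1>0$.

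**Assumption 2** (Entropy condition). Let $\mathcal B_j=\{f\in\mathcal G_j:N_j(f)\le w_j\}$. There are non-random numbers $\psi_j$ such that, almost surely, $\int_0^{w_j}H^{1/2}(u,\mathcal B_j)\,du\le\psi_j$ for all $j$.

**Assumption 3** (Compatibility condition). For a set $S\subset\{1,\ldots,p\}$ and constants $\kappa_0>0$ and $\xi_0>1$, every $f\in\mathcal G$ with
$$\sum_j\lambda_jw_j\|f_j\|_{F,j}+\sum_{j\notin S}\lambda_j\|f_j\|_Q\le\xi_0\sum_{j\in S}\lambda_j\|f_j\|_Q\tag{2}$$
satisfies $\kappa_0\sum_{j\in S}\lambda_j\|f_j\|_Q\le(\sum_{j\in S}\lambda_j^2)^{1/2}\|f\|_Q$.

For $0<\epsilon<1$, the tuning parameters are required to satisfy
$$\lambda_j\ge C_1\Big\{\frac{\psi_j}{w_j\sqrt n}+\sqrt{\frac{\log(p/\epsilon)}{n}}\Big\},\qquad C_1=24\sqrt{D_1}.\tag{3}$$
The bias term is
$$\Delta=\tfrac12\|\bar g-g^*\|_n^2+2A_0\Big(\sum_j\lambda_jw_j\|\bar g_j\|_{F,j}+\sum_{j\notin S}\lambda_j\|\bar g_j\|_Q\Big).\tag{4}$$
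For a constant $A_1>0$ specified in each theorem, put
$$\xi_2=(\xi_0+1)A_1,\qquad \xi_1=1-\frac{2A_0}{\xi_2},\qquad \Lambda=\frac{\xi_2}{\kappa_0}\Big(\sum_{j\in S}\lambda_j^2\Big)^{1/2}.$$
When $S=\emptyset$, one may also take $\xi_0=\infty$, with $\xi_1=1$ and $\Lambda=0$.

**Theorem 1.** *Suppose that the design is fixed and that Assumptions 1–3 and (3) hold. Let $A_0>(\xi_0+1)/(\xi_0-1)$ and $A_1=A_0-1$. Then, with probability at least $1-\epsilon$, for all $\bar g\in\mathcal G$,*
$$\tfrac12\|\hat g-g^*\|_n^2+\tfrac12\|\hat g-\bar g\|_n^2+A_1R_n(\hat g-\bar g)\le\max\{\Delta/\xi_1,\ 2\Lambda^2\}.$$

Theorem 1 of TZ is the same statement with a sum in place of the maximum.

### 3.2 Random designs

One further assumption is needed.

**Assumption 4** (Convergence of empirical norms). With probability at least $1-\pi$,
$$\big|\|g\|_n^2-\|g\|_Q^2\big|\le\phi R^*(g)^2\quad\text{for all }g\in\mathcal G.\tag{5}$$
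Here $\phi\ge0$ satisfies, for some $\eta_0,\eta_1\in[0,1)$,
$$\phi\max_j\lambda_j^2\le\eta_0^2,\qquad \phi(\xi_0+1)^2\kappa_0^{-2}\sum_{j\in S}\lambda_j^2\le\eta_1^2.\tag{6}$$

**Theorem 2.** *Suppose that Assumptions 1–4 and (3) hold, with*
$$\eta_0<\frac{\xi_0-1}{\xi_0+1},\qquad A_0>\frac{(\xi_0+1)(1+\eta_0)}{\xi_0-1-\eta_0(\xi_0+1)}.$$
*Let $A_1=A_0(1-\eta_0)-(1+\eta_0)$. Then, with probability at least $1-\epsilon-\pi$, for all $\bar g\in\mathcal G$,*
$$\tfrac12\|\hat g-g^*\|_n^2+\tfrac12\|\hat g-\bar g\|_n^2+(1-\eta_1)A_1R^*(\hat g-\bar g)\le\max\{\Delta/\xi_1,\ 2\Lambda^2\},\tag{7}$$
*and*
$$\begin{aligned}&\tfrac12\|\hat g-g^*\|_n^2+\tfrac12\|\hat g-\bar g\|_Q^2+\frac{A_1}{1-\eta_1^2}R^*(\hat g-\bar g)\\&\qquad\le\max\Big\{\frac{\Delta}{\xi_1(1-\eta_1^2)}+\frac{\phi\Delta^2}{2A_1^2\xi_1^2},\ \frac{2\Lambda^2}{(1-\eta_1^2)^2}\Big\}.\end{aligned}\tag{8}$$

**Remark 1.** Assumption 2 is implied by the entropy condition of TZ for random designs. Assumptions 3 and 4 are their Assumptions 5 and 6. Their Theorem 2 has sums in place of both maxima, and an extra factor $(1-\eta_1^2)^{-1}$ on the term containing $\phi$.

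**Remark 2** (A misprint). For random designs, TZ print $2A_0(1-\eta_0)$ where (4) has $2A_0$. Their derivation gives $2A_0(1+\eta_0)$, and their Corollary 4 displays $2A_0$. Theorem 2 covers both of these readings.

The printed version is false. Take $p=1$, let $\mathcal G_1$ be the constants with the zero semi-norm, and let the noise vanish. Take $S=\emptyset$, $\eta_0=1/2$, $\eta_1=0$, $\xi_0=99$, $A_0=5$ and $\bar g=g^*=5\lambda_1$. Then $\hat g=0$, $A_1=1$ and $\xi_1=0.9$. The left side of (7) is $30\lambda_1^2$, while the printed bound is $25\lambda_1^2/0.9<28\lambda_1^2$.

### 3.3 Convergence of empirical norms

We return to the spaces of Proposition 1, with $w_j=w\in(0,1]$ for all $j$. Let $Q_j$ be the average of the distributions of $X_1^{(j)},\ldots,X_n^{(j)}$.

**Assumption 5** (Non-vanishing marginal densities). Each $Q_j$ has a density bounded below on $[0,1]$ by a constant $\varrho_0>0$.

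**Theorem 3.** *If $rm>1$, suppose that Assumption 5 holds and let $B=w^{-2\tau}$. If $r=m=1$, let $B=n^4$. For $t\ge1$, put $\theta=w^{-\tau}\sqrt{t/n}$. Then, with probability at least $1-Cp^2Be^{-t}$,*
$$\big|\|g\|_n^2-\|g\|_Q^2\big|\le C(\theta+\theta^2)\Big\{\sum_jN_j(g_j)\Big\}^2\quad\text{for all }g\in\mathcal G,$$
*where $C$ depends only on $(m,r,\varrho_0)$.*

### 3.4 Results with Sobolev and bounded variation spaces

Proposition 1 follows from Theorems 2 and 3. As in TZ, part (iii) uses a stronger form of compatibility.

**Assumption 6** (Monotone compatibility condition). Every $f\in\mathcal G$ that satisfies (2) also satisfies $\kappa_0^2\sum_{j\in S}\|f_j\|_Q^2\le\|f\|_Q^2$.

**Remark 3** (Comparison with existing results). Proposition 1 of TZ also assumes an upper bound on the marginal densities when $rm>1$ and $q<1$. Their choices of $\lambda_n$ are of order $a_n$, and their fixed scale factor is absorbed here into $M$. Our $w_n$ has the order of the weight defined in their Section 3.2 and used in their proofs; the formula in their introduction omits a power $1-q$.

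In part (i), TZ omit the term that is linear in $M$. This is harmless when $M$ is bounded away from zero, but the term is needed in general. Without noise, the constant function $g^*=\lambda_n/2$ gives $\hat g=0$, and hence a squared error of order $Ma_n$.

## 4 Discussion

The oracle inequalities need only convexity, the triangle inequality and one chaining estimate. The explicit rates need, in addition, the entropy bound (1) and the scalar and matrix Bernstein inequalities. Theorem 3 replaces Theorems 3 and 4 of TZ for the spaces in Proposition 1. We do not reprove those two theorems in their abstract form, nor the refinements in TZ for $r>2$.

# Supplementary Material

## S1 Proofs

### S1.1 A maximal inequality

**Lemma 1.** *Fix the design and suppose that Assumption 1 holds. Let $\|f\|_n\le\delta$ for all $f\in\mathcal F$, and let $\int_0^\delta H^{1/2}(u,\mathcal F)\,du\le\psi$. Then, for $t>0$, the event*
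$$\mathcal E=\Big\{\sup_{f\in\mathcal F}\langle\varepsilon,f\rangle_n>C_1n^{-1/2}(\psi+\delta\sqrt t)\Big\}$$
*has probability at most $e^{-t}$.*

**Proof.** Assumption 1 gives $D_0\le D_1$, and hence $E\varepsilon_i^{2k}\le k!\,D_1^k$. With an independent copy $\varepsilon_i'$, convexity and $(2k)!\ge2^k(k!)^2$ give
$$Ee^{s\varepsilon_i}\le E\cosh\{s(\varepsilon_i-\varepsilon_i')\}\le E\cosh(2s\varepsilon_i)\le e^{2D_1s^2}.$$

Suppose that $P(\mathcal E)>e^{-t}$. Let $V$ be a finite set of functions of norm at most $\rho$. By Jensen's inequality, for $s>0$,
$$\exp\Big\{sE\big(\max_{v\in V}\langle\varepsilon,v\rangle_n\mid\mathcal E\big)\Big\}\le e^t\sum_{v\in V}Ee^{s\langle\varepsilon,v\rangle_n}\le e^t|V|e^{2D_1s^2\rho^2/n}.$$
Optimizing over $s$ bounds this conditional expectation by $\rho\{8D_1(t+\log|V|)/n\}^{1/2}$.

Put $\delta_k=2^{-k}\delta$ and $f_0=0$. For $k\ge1$, let $f_k$ be a point nearest to $f$ in a minimal $\delta_k$-cover of $\mathcal F$. Then $f=\sum_{k\ge1}(f_k-f_{k-1})$ at the design points. As $f$ varies, the $k$th term has norm at most $3\delta_k$ and takes at most $e^{2H(\delta_k,\mathcal F)}$ values. Since $\sum_k\delta_kH^{1/2}(\delta_k,\mathcal F)\le2\psi$,
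$$E\Big(\sup_{f\in\mathcal F}\langle\varepsilon,f\rangle_n\Bigm|\mathcal E\Big)\le\sqrt{\frac{8D_1}{n}}\sum_{k\ge1}3\delta_k\Big\{\sqrt t+\sqrt{2H(\delta_k,\mathcal F)}\Big\}\le\frac{C_1(\psi+\delta\sqrt t)}{\sqrt n}.$$
This contradicts the definition of $\mathcal E$. $\Box$

### S1.2 Proofs of Theorems 1 and 2

A fixed design satisfies Assumption 4 with $\phi=\pi=\eta_0=\eta_1=0$, and (7) is then Theorem 1. It therefore suffices to prove Theorem 2. The condition on $A_0$ says that $\xi_2>2A_0$, so $A_1>0$ and $0<\xi_1\le1$.

*The noise.* Condition on a design for which (5) holds. Apply (5) to a single component, and use (6) and $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$. This gives
$$\big|\|f\|_n-\|f\|_Q\big|\le\eta_0N_j(f),\qquad f\in\mathcal G_j.\tag{S1}$$
Thus $\mathcal B_j/(1+\eta_0)$ has empirical radius at most $w_j$, and its entropy is at most that of $\mathcal B_j$. Apply Lemma 1 to each of these $p$ sets with $t=\log(p/\epsilon)$. By (3) and homogeneity, with conditional probability at least $1-\epsilon$,
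$$\langle\varepsilon,g\rangle_n\le(1+\eta_0)R^*(g)\quad\text{for all }g\in\mathcal G.\tag{S2}$$
So (5) and (S2) hold together with probability at least $1-\epsilon-\pi$. The rest of the proof is deterministic.

*The estimator.* Put
$$h=\hat g-\bar g,\qquad R=R^*(h),\qquad T=\sum_{j\in S}\lambda_j\|h_j\|_Q,\qquad U=\tfrac12\|\hat g-g^*\|_n^2+\tfrac12\|h\|_n^2+A_1R.$$
For $0<s<1$, minimality and the convexity of $R_n$ give
$$K_n(\hat g)\le K_n(\hat g-sh)\le(1-s)K_n(\hat g)+sK_n(\bar g)-\tfrac12s(1-s)\|h\|_n^2.$$
Cancel $K_n(\hat g)$, divide by $s$, let $s\downarrow0$, and substitute $Y=g^*+\varepsilon$. The result is
$$\tfrac12\|\hat g-g^*\|_n^2+\tfrac12\|h\|_n^2\le\tfrac12\|\bar g-g^*\|_n^2+\langle\varepsilon,h\rangle_n+A_0\{R_n(\bar g)-R_n(\hat g)\}.\tag{S3}$$
By (S1) and the triangle inequality, the $j$th term of $R_n(\bar g)-R_n(\hat g)$, divided by $\lambda_j$, is at most
$$\begin{aligned}(1+\eta_0)N_j(\bar g_j)-(1-\eta_0)N_j(\hat g_j)&\le2N_j(\bar g_j)-(1-\eta_0)N_j(h_j),&&j\notin S,\\ w_j\big(2\|\bar g_j\|_{F,j}-\|h_j\|_{F,j}\big)+\|h_j\|_n&\le2w_j\|\bar g_j\|_{F,j}+2\|h_j\|_Q-(1-\eta_0)N_j(h_j),&&j\in S.\end{aligned}\tag{S4}$$
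Inserting (S2) and (S4) into (S3) yields
$$U\le\Delta+2A_0T.\tag{S5}$$

If $R\le(\xi_0+1)T$, then $h$ satisfies (2), and Assumption 3 gives $\xi_2T\le\Lambda\|h\|_Q$. Otherwise $\xi_2T\le A_1R\le U$. Since $2A_0=(1-\xi_1)\xi_2$, inequality (S5) implies $U\le\Delta+(1-\xi_1)\max\{U,\Lambda\|h\|_Q\}$. Hence
$$U\le\max\{\Delta/\xi_1,\ \Lambda\|h\|_Q\}.\tag{S6}$$
When $S=\emptyset$ and $\xi_0=\infty$, this is (S5) itself.

*The conclusions.* Let $L_1$ and $L_2$ be the left sides of (7) and (8). By (5) and (6),
$$\|h\|_Q^2\le\|h\|_n^2+\phi R^2,\qquad \phi\Lambda^2\le\eta_1^2A_1^2.$$
If $U\le\Delta/\xi_1$, both bounds follow from $L_1\le U$, $L_2\le U/(1-\eta_1^2)+\phi R^2/2$ and $R\le U/A_1$.

If instead $U\le\Lambda\|h\|_Q$, then $U\le\Lambda\|h\|_n+\eta_1A_1R$. Also $A_1R\le\Lambda\|h\|_Q$, so $\phi R^2\le\eta_1^2\|h\|_Q^2$ and $(1-\eta_1^2)\|h\|_Q^2\le\|h\|_n^2$. Therefore
$$L_1\le\Lambda\|h\|_n\le\Lambda\sqrt{2L_1},\qquad (1-\eta_1^2)L_2\le U\le\Lambda\sqrt{2L_2}.$$
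These give $L_1\le2\Lambda^2$ and $L_2\le2\Lambda^2/(1-\eta_1^2)^2$. $\Box$

### S1.3 Proof of Theorem 3

Constants $C$ depend only on $(m,r,\varrho_0)$ and may change from line to line. Expand the square and take a union bound over pairs. It then suffices to show for fixed $(j,k)$ that, outside an event of probability $CBe^{-t}$,
$$|\langle f,g\rangle_n-\langle f,g\rangle_Q|\le C(\theta+\theta^2)N_j(f)N_k(g),\qquad f\in\mathcal G_j,\ g\in\mathcal G_k.\tag{S7}$$

**The case $r=m=1$.** Here $\tau=1$. Let $P_n$ be the empirical distribution of $(X_i^{(j)},X_i^{(k)})$, and let $Q=EP_n$.

Cut the first axis at the $i/n$-quantiles of $Q_j$, $1\le i<n$, and treat the cut points as separate pieces. There are fewer than $2n$ pieces, and each piece other than a cut point has mass at most $1/n$. Do the same on the second axis with $Q_k$. Unions of consecutive pieces form at most $16n^4$ grid rectangles. Every rectangle lies between two grid rectangles, possibly empty, whose masses differ by at most $4/n$. Apply Lemma 2 to the grid rectangles. Outside an event of probability $32n^4e^{-t}$, every rectangle $D$ then satisfies
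$$|P_n(D)-Q(D)|\le C\big\{\sqrt{Q(D)t/n}+t/n\big\}.\tag{S8}$$

Put $V_f=\|f\|_\infty+\mathrm{TV}(f)$, and first let $f$ and $g$ be nonnegative step functions. Splitting each level set $\{f>u\}$ into intervals writes $f=\sum_Ic_I1_I$ with $c_I\ge0$. The sum $\sum_Ic_I$ is the first value of $f$ plus its upward jumps, so it is at most $V_f$. Hence
$$fg=\sum_Dc_D1_D,\qquad c_D\ge0,\qquad\sum_Dc_D\le V_fV_g,\qquad\sum_Dc_DQ(D)=\langle f,g\rangle_Q.$$
By (S8) and the Cauchy–Schwarz inequality,
$$|\langle f,g\rangle_n-\langle f,g\rangle_Q|\le C\Big\{\sqrt{V_fV_g\|f\|_Q\|g\|_Q\,t/n}+V_fV_g\,t/n\Big\}.$$
A function of bounded variation is a uniform limit of step functions, with singleton steps allowed, that have no larger $V_f$. Taking limits, and splitting into positive and negative parts, extends the bound to all $f$ and $g$. Finally, $\|f\|_\infty\le\mathrm{TV}(f)+\|f\|_Q$ gives $V_f\le2N_j(f)/w$, and (S7) follows.

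**The case $rm>1$.** Let $s=r$ if $m=1$ and $s=2$ otherwise, and put $\alpha=1-1/s>0$. As in Kolmogorov's continuity criterion, consider the dyadic increments of $f$. Define
$$d_\ell(f)^2=\sum_{i=1}^{2^\ell}\big\{f(i2^{-\ell})-f((i-1)2^{-\ell})\big\}^2,\qquad [f]^2=f(0)^2+\sum_{\ell\ge0}2^{\alpha\ell}d_\ell(f)^2.$$
We claim that
$$\|f\|_\infty\le C[f],\qquad [f]\le C\big(\|f\|_{L_2}+\|f\|_F\big).\tag{S9}$$
The binary expansion of $x$ and the continuity of $f$ give $|f(x)|\le|f(0)|+\sum_\ell d_\ell(f)$. The first bound then follows by the Cauchy–Schwarz inequality.

For the second, Hölder's inequality and $s\le2$ give $d_\ell(f)\le2^{-\alpha\ell}\|f'\|_{L_s}$, so $[f]\le C(|f(0)|+\|f'\|_{L_s})$. Subtract from $f$ its Taylor polynomial of degree $m-1$ at zero. The supremum of the remainder and the $L_s$ norm of its derivative are both at most $\|f\|_F$. The polynomial therefore has $L_2$ norm at most $\|f\|_{L_2}+\|f\|_F$. Equivalence of norms on polynomials of degree less than $m$ proves the claim.

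Now divide $[0,1]$ into $J=\lceil w^{-2\tau}\rceil$ equal intervals $I$. Let $f_I$ be the restriction of $f$ to $I$, rescaled to have domain $[0,1]$. Define an inner product norm on $\mathcal G_j$ by
$$\|f\|_{H,j}^2=\|f\|_Q^2+J^{-1}\sum_I[f_I]^2.$$
Scaling and $r\le2$ give
$$\sum_I\|f_I\|_{L_2}^2=J\|f\|_{L_2}^2,\qquad\sum_I\|f_I\|_F^2\le J^{2/r-2m}\|f\|_F^2\le Jw^2\|f\|_F^2.$$
Thus, by (S9) and Assumption 5,
$$\|f\|_Q\le\|f\|_{H,j}\le CN_j(f),\qquad\|f\|_\infty^2\le CJ\|f\|_{H,j}^2.\tag{S10}$$

Choose finite-dimensional subspaces of $\mathcal G_j$ and $\mathcal G_k$, with bases that are orthonormal for these norms. Let $u_i$ list the values of both bases at $X_i$. By (S10),
$$|u_i|^2\le b^2:=CJ,\qquad\Sigma:=n^{-1}\sum_iEu_iu_i^{\mathsf T}\preceq2\,\mathrm{Id}.$$
The matrices $Z_i=u_iu_i^{\mathsf T}-Eu_iu_i^{\mathsf T}$ satisfy $\|Z_i\|\le b^2$ and $\sum_iEZ_i^2\preceq nb^2\Sigma$, and $\operatorname{tr}\Sigma\le b^2$. Apply Lemma 3 with $v=2nb^2$. Outside an event of probability $7b^2e^{-t}$,
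$$\Big\|n^{-1}\sum_iZ_i\Big\|\le2b\sqrt{t/n}+b^2t/n\le C(\theta+\theta^2).$$
The off-diagonal block, together with (S10), gives (S7) on the chosen subspaces.

The two normed spaces embed in $L_2(Q_j)\oplus\ell_2$ and $L_2(Q_k)\oplus\ell_2$, so they are separable. Let the subspaces increase to dense ones. The exceptional events increase, and their probability bound does not change. Both inner products in (S7) are continuous by (S10), which completes the proof. $\Box$

### S1.4 Proof of Proposition 1

In case (i), replace $S$ by $\emptyset$ and take $\xi_0=2$. Fix $\eta_0>0$ and $A_0$ as in Theorem 2, and let $\eta_1=1/2$. Put $\lambda_j=\lambda_n/A_0$ and $w_j=w_n$; note that $a_n\to0$, so $w_n\le1$ eventually.

The functions in $\mathcal B_j$ satisfy $\|f\|_F\le1$ and $\|f\|_\infty\le C$. The latter follows from (S9) if $rm>1$, and from $\|f\|_\infty\le\mathrm{TV}(f)+\|f\|_Q$ otherwise. By (1), we may take $\psi_j=Cw_n^{1-\beta/2}$, so that $\psi_j/(w_n\sqrt n)\le Ca_n$. Let $\epsilon=\exp(-na_n^2)$. Then $\epsilon\to0$ and $\log(p/\epsilon)\le2na_n^2$, so (3) holds when $A$ is large.

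Put $\theta_n=w_n^{-\tau}\sqrt{t_n/n}$. If $q<1$, then $\sqrt{t_n/n}=O(a_n)$. The hypotheses therefore imply that $\theta_n\to0$ in all three cases, and that
$$\theta_nMa_n^{-q}=o(1)\ \text{ in (ii)},\qquad\theta_nMa_n^{-q}=O(1)\ \text{ in (iii)}.\tag{S11}$$
Apply Theorem 3 with $t=5t_n$, noting that $w_n^{-2\tau}\le n$ always and $w_n=1$ when $q=1$. This gives (5) with $\pi\to0$ and $\phi=O(\theta_n/a_n^2)$. The first condition in (6) holds for large $n$.

The second condition in (6) is trivial in case (i). In the other cases, it holds once $\theta_n|S|$ is small enough. We have
$$|S|\le M_q(C_0\lambda_n)^{-q},\qquad\sum_{j\notin S}\|g_j^*\|_Q\le M_q(C_0\lambda_n)^{1-q}.\tag{S12}$$
In case (ii), (S11) gives $\theta_n|S|\to0$. In case (iii), it makes $\theta_n|S|$ as small as required if we enlarge the constant $C_0$.

Enlarging $C_0$ shrinks $S$ to a subset $S'$, which is permitted. Indeed, (2) for $S'$ implies (2) for $S$. Assumption 6 and the Cauchy–Schwarz inequality then give Assumption 3 for $S'$ with the same constants.

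Take $\bar g=g^*$. Then $\Delta+\Lambda^2=O(Ma_n^{2-q})$, by (S12) in cases (ii) and (iii), and directly in case (i). By (8), with probability tending to one,
$$\|\hat g-g^*\|_Q^2=O(1)\,Ma_n^{2-q}\big(1+\theta_nMa_n^{-q}\big).$$
For $q=1$ this is (i). For $q<1$, (S11) gives (ii) and (iii). $\Box$

## S2 Technical tools

The following two standard results are used only for Theorem 3.

**Lemma 2** (Bernstein's inequality; see Massart 2007, Chapter 2). *Let $Z_1,\ldots,Z_n$ be independent centered random variables with $|Z_i|\le1$ and $\sum_iEZ_i^2\le v$. Then, for $t>0$,*
$$P\Big(\Big|\sum_iZ_i\Big|>\sqrt{2vt}+t\Big)\le2e^{-t}.$$

**Lemma 3** (Matrix Bernstein inequality; Minsker 2017, Theorem 3.1, in the form reached at the end of its proof). *Let $Z_1,\ldots,Z_n$ be independent centered symmetric random matrices with operator norms at most $L$. Let $V=\sum_iEZ_i^2$, and let $v>0$ satisfy $v\ge\|V\|$. Then, for $t\ge1$,*
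$$P\Big(\Big\|\sum_iZ_i\Big\|>\sqrt{2vt}+Lt\Big)\le14\,\frac{\operatorname{tr}V}{v}\,e^{-t}.$$
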